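\documentclass[12pt,a4paper,leqno]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PB}{\mathbb{P}}
\newcommand{\OC}{\mathcal{O}}
\newcommand{\FC}{\mathcal{F}}
\newcommand{\IC}{\mathcal{I}}
\newcommand{\PC}{\mathcal{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newlist{conditions}{enumerate}{1}
\setlist[conditions]{label=\normalfont(\alph*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{assertion}{Assertion}

\title{\bf Carleman embeddings of noncompact manifolds\\ and real analytic sets}
\author{Claude}
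\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A closed subset of $\C^m$ is a Carleman set if every continuous function
on it can be approximated by entire functions, with an error that decays
at infinity as fast as one wishes. We prove that every smooth manifold of
dimension $n$, compact or not, embeds in $\C^{n+1}$ as a Carleman set.
The same holds for every globally defined real analytic set of dimension
$n$, whatever its singularities. For a closed semi-algebraic set, a
generic polynomial map of degree $n+1$ is such an embedding. In none of
these statements can $\C^{n+1}$ be replaced by $\C^n$.
\end{abstract}

\noindent\textbf{Key words.} Carleman approximation, real analytic set,
semi-algebraic set, finite holomorphic map, conductor, polynomial
convexity.

\smallskip
\noindent\textbf{Mathematics subject classification (2020).} 32E30,
32E20, 32C05, 32V40, 14P10.

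\tableofcontents

\section{Introduction and main results}\label{sec-1}

Carleman's theorem \cite{Carleman} is the counterpart, for the whole real
line, of the Weierstrass approximation theorem. Scheinberg
\cite{Scheinberg} extended it to $\R^N$ in $\C^N$. In this paper we
determine how many complex variables are needed in order to realize every
manifold, or every real analytic set, of a given dimension as a set on
which Carleman's theorem holds.

All manifolds are smooth (of class $\CC^\infty$), second countable and
without boundary. Functions are complex-valued unless another range is
indicated, and $n$ always denotes a positive integer.

\begin{definition}\label{def-carleman}
A closed subset $E$ of $\C^m$ is a \emph{Carleman set} if for all
continuous functions $\varphi\colon E\to\C$ and
$\varepsilon\colon E\to(0,\infty)$, there is an entire function $g$ on
$\C^m$ with
\[
|g(y)-\varphi(y)|<\varepsilon(y)\quad\text{for all $y$ in $E$.}
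\]
A \emph{Carleman embedding} of a topological space in $\C^m$ is a
homeomorphism of that space onto a Carleman set in $\C^m$.
\end{definition}

By Tietze's theorem, applied to $\varphi$ and $\log\varepsilon$, a closed
subset of a Carleman set is a Carleman set. A compact set $K$ is a
Carleman set precisely when the holomorphic polynomials are dense in
$\CC(K)$, and then $K$ is polynomially convex.

For compact spaces, the least possible $m$ has a long history. A closed
orientable $n$-manifold requires $m\geq n+1$ by a theorem of Browder
\cite{Browder}, and Vodovoz and Zaidenberg \cite{VZ} attained this bound
by topological embeddings. Izzo and Stout \cite{IS} asked for the least
$m$ in the case of smooth embeddings. Gupta and Shafikov \cite{GS1,GS2}
improved on the bound given by totally real embeddings, and Arosio,
Samuelsson Kalm and Wold \cite{ASW} reached $m=n+1$ for $n\leq 11$.

For noncompact sets there is a further obstacle, at infinity.
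Approximation on all compact subsets does not imply Carleman
approximation, even on a totally real submanifold \cite{Wold}. The
missing condition, boundedness of exhaustion hulls, was identified by
Manne, {\O}vrelid and Wold \cite{MOW}; see also \cite{MW}. Together with
the perturbation theorem of L{\o}w and Wold \cite{LW}, their work gives
totally real Carleman embeddings of $n$-manifolds in
$\C^{\lfloor 3n/2\rfloor}$ for $n\geq2$. This is the best earlier bound
known to us that covers noncompact manifolds. Our first result replaces
it by $n+1$.

\begin{theorem}\label{th-manifold}
Every manifold $M$ of dimension $n$ admits a smooth proper embedding in
$\C^{n+1}$ whose image is a real analytic submanifold and a Carleman set.
Such embeddings are dense in $\CC^\infty(M,\C^{n+1})$ for the weak
$\CC^\infty$ topology.
\end{theorem}

No finiteness assumption is made on the topology of $M$. For compact $M$,
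the theorem gives the value $n+1$ in the question of Izzo and Stout. We
claim no priority for that special case; our subject is noncompact
manifolds and singular sets. Totally real embeddings cannot prove
Theorem~\ref{th-manifold}, even for connected open manifolds.

\begin{example}\label{ex-totally-real}
Let $M=\PB^2(\C)^k\times\R$ with $k\geq1$, so that $n=4k+1$. A totally
real immersion of $M$ in $\C^m$ provides a complex vector bundle $\nu$ of
rank $m-n$ such that $(\C\otimes TM)\oplus\nu$ is trivial. If $a_i$
generates the second cohomology group of the $i$th factor, then the total
Chern classes are
\[
c(\C\otimes TM)=\prod_{i=1}^k(1-3a_i^2),\qquad
c(\nu)=\prod_{i=1}^k(1+3a_i^2).
\]
Thus $c_{2k}(\nu)\neq0$, and $m\geq n+2k=\lfloor 3n/2\rfloor$. In
particular, every smooth embedding of $M$ in $\C^{n+1}$ has complex
tangents.
\end{example}

Our method is insensitive to singularities. A subset of $\R^N$ is called
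\emph{C-analytic} if it is the set of common zeros of finitely many real
analytic functions on $\R^N$. Its dimension is the largest dimension of a
real analytic submanifold contained in it.

\begin{theorem}\label{th-analytic}
For any C-analytic subset $X$ of $\R^N$ of dimension $n$, there exists a
real analytic map $\R^N\to\C^{n+1}$ whose restriction to $X$ is a
Carleman embedding. Such restrictions are dense in $\CC(X,\C^{n+1})$ for
the compact-open topology.
\end{theorem}

In the algebraic case the embedding can be chosen polynomial, of a degree
that depends on the dimension alone. Denote by $\PC_d$ the vector space
of polynomial maps $\C^N\to\C^{n+1}$ of degree at most $d$.

\begin{theorem}\label{th-algebraic}
Let $X$ be a closed semi-algebraic subset of $\R^N$ of dimension $n$, and
let $d\geq n+1$. There exists a real algebraic subset
$\Sigma\subsetneq\PC_d$ such that $p|_X$ is a Carleman embedding for
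every $p$ in $\PC_d\setminus\Sigma$.
\end{theorem}

The maps with coefficients in $\mathbb{Q}(i)$ are dense in $\PC_d$, which
gives the following form of the Weierstrass theorem.

\begin{corollary}\label{cor-generators}
If $X$ is a compact semi-algebraic subset of $\R^N$ of dimension $n$,
then the unital Banach algebra $\CC(X)$ is generated by $n+1$ polynomials
of degree at most $n+1$ with coefficients in $\mathbb{Q}(i)$.
\end{corollary}

The dimension of the target is optimal in each of the three theorems.

\begin{example}\label{ex-sharp}
If $K$ is a compact polynomially convex subset of $\C^m$, then its
\v{C}ech cohomology groups $\check H^q(K;\C)$ vanish for $q\geq m$, cf.
\cite{Browder,Stout}. Hence a space that contains a topological
$n$-sphere has no Carleman embedding in $\C^n$. This applies to the unit
sphere in $\R^{n+1}$. It also applies to the union of that sphere with a
line through the origin, which is a connected noncompact real algebraic
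set of dimension $n$.
\end{example}

Since every $n$-manifold contains an $(n-1)$-sphere, the same argument
shows that no $n$-manifold has a Carleman embedding in $\C^{n-1}$. We do
not decide which connected noncompact $n$-manifolds have one in $\C^n$.

All three theorems are derived from one criterion. By an \emph{analytic
set} we mean a reduced closed complex analytic subset. Let
$\sigma\colon\C^N\to\C^N$ be complex conjugation. An analytic set $V$ in
$\C^N$ is \emph{symmetric} if $\sigma(V)=V$, and we write
$V_\R=V\cap\R^N$. With each entire map $f\colon\C^N\to\C^m$ we associate
the entire map $f^*$ given by
\[
f^*(z)=\overline{f(\bar z)}.
\]

\begin{definition}\label{def-chain}
A \emph{chain of length $L$} for $f$ in $V$ is a sequence
$x_0,\ldots,x_L$ of points of $V$ such that, for $1\leq j\leq L$, one has
$x_{j-1}\neq x_j$ and
\[
f(x_{j-1})=f(x_j)\ \text{ if $j$ is odd},\qquad
f^*(x_{j-1})=f^*(x_j)\ \text{ if $j$ is even}.
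\]
\end{definition}

The points of a chain need not be real, and points that are not
consecutive may coincide.

\begin{theorem}\label{th-criterion}
Let $V$ be a symmetric analytic set in $\C^N$, and let
$f\colon\C^N\to\C^m$ be an entire map with the following properties:
\begin{conditions}
\item The restriction $f|_V$ is proper.
\item For some $L\geq1$, there is no chain of length $L$ for $f$ in $V$.
\end{conditions}
Then $f|_{V_\R}$ is a Carleman embedding.
\end{theorem}

\begin{example}\label{ex-plane}
Let $V=\C^2$, with linear coordinates $z=z_1+iz_2$ and $w=z_1-iz_2$.
Then $z^*=w$ and $V_\R=\{w=\bar z\}$.

The map $f=(z,w^2,zw)$ is proper. Two distinct points with the same image
under $f$ lie in $\{z=0,\ w\neq0\}$, whereas two distinct points with the
same image under $f^*$ lie in $\{w=0\}$. So there is no chain of
length~$2$, and $f(\R^2)$ is a Carleman set. It has a complex tangent at
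the origin.

Next consider $f_\gamma=(z,zw+\gamma(z^2+w^2))$ with $0\leq\gamma<1/2$.
It embeds $\R^2$ properly in $\C^2$. The image is not a Carleman set,
since it contains an ellipse lying in a complex line. For $\gamma>0$,
condition (a) holds. For $\gamma=0$, condition (b) holds with $L=3$,
because both middle points of a chain of length~$3$ would be the origin.
Thus neither condition can be omitted.
\end{example}

Several ingredients of our argument have a history. Chains are the
lightning bolts, or arrays, of the theory of sums of two function
algebras \cite{MOF,Sternfeld}. The interplay between the fibers of a
complexified embedding and those of its conjugate is the basis of the
work of Moser and Webster \cite{MoserWebster}. Induction along a
filtration, in which an approximation on the smaller subvariety is
corrected on the next stratum, is used for uniform algebras in
\cite{AIW,SW} and for continuous rational maps in \cite{KK}. What we add
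is that a bound on the length of chains makes $f$ generically injective
on the complexifications of all real strata at once. The conductor ideal
then transports Scheinberg's theorem from $\C^N$ to $\C^m$. No hull has
to be estimated, and complex tangents need not be analyzed.

Section~\ref{sec-2} collects the facts on complexifications that we need.
Theorem~\ref{th-criterion} is proved in Section~\ref{sec-3}. In
Section~\ref{sec-4} we construct maps whose properness survives
polynomial perturbations. In Section~\ref{sec-5} we show that almost all
these perturbations have no long chains, and deduce
Theorems~\ref{th-manifold}, \ref{th-analytic} and~\ref{th-algebraic}.

\section{Symmetric analytic sets}\label{sec-2}

We use Cartan's Theorems A and B and the Oka--Weil theorem in their usual
form \cite{GunningRossi}. In particular, a holomorphic function on an
analytic set in $\C^N$ extends to an entire function. The empty set has
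dimension $-1$.

We also need the basic properties of finite maps \cite{GrauertRemmert}.
Let $Y$ be an analytic set in $\C^N$ and let $u\colon Y\to\C^m$ be a
proper holomorphic map. Its fibers are compact analytic sets in $\C^N$,
and hence finite. The image of each analytic subset of $Y$ is an analytic
set of the same dimension. The sheaf $u_*\OC_Y$ is coherent, and its
stalk at $y$ is the product of the rings $\OC_{Y,x}$ with $u(x)=y$.

Any intersection of analytic sets is analytic. Each subset $A$ of $\R^N$
is therefore contained in a smallest analytic set in $\C^N$, which we
denote by $A_\C$.

\begin{lemma}\label{lem-closure}
For any subset $A$ of $\R^N$, each irreducible component of $A_\C$ is
symmetric and contains a point of $A$ that is a regular point of $A_\C$.
\end{lemma}

\begin{proof}
The set $A_\C$ is symmetric, since $A_\C\cap\sigma(A_\C)$ is an analytic
set containing $A$. Let $Y$ be an irreducible component of $A_\C$. The
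union of the singular locus of $A_\C$ and all the other components is a
strictly smaller analytic set, so it misses some point $x$ of $A$. Then
$x$ is a regular point of $A_\C$, and $Y$ is the only component through
$x$. As $\sigma(Y)$ is also a component through $x$, we get
$\sigma(Y)=Y$.
\end{proof}

The next result is standard. It allows us to work with entire functions
throughout.

\begin{proposition}\label{prop-complexification}
Let $X$ be a C-analytic subset of $\R^N$ of dimension $n$. There exist a
proper real analytic embedding $e\colon\R^N\to\R^{N'}$ and a symmetric
analytic set $V$ in $\C^{N'}$ such that $V_\R=e(X)$ and $\dim V\leq n$.
\end{proposition}

\begin{proof}
The functions defining $X$ extend holomorphically to a neighborhood
$\Omega$ of $\R^N$ in $\C^N$. Since $\R^N$ has a basis of Stein
neighborhoods \cite{Cartan}, we can take $\Omega$ connected, Stein and
invariant under $\sigma$. Let $Z$ be the set of common zeros of the
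extended functions. By the embedding theorem for Stein manifolds
\cite[Theorem~5.3.9]{Hormander}, there is a proper holomorphic embedding
$u\colon\Omega\to\C^k$. Put $u^*(z)=\overline{u(\bar z)}$ and
\[
e=\Bigl(\frac{u+u^*}{2},\frac{u-u^*}{2i}\Bigr)\colon\Omega\to\C^{2k}.
\]
This is a proper holomorphic embedding which commutes with conjugation.
By injectivity, $e(z)$ is real if and only if $z$ is real. Hence $e(Z)$
is an analytic set in $\C^{2k}$ whose set of real points is $e(X)$.

Let $V=e(X)_\C$. Then $V\subseteq e(Z)$, and so $V_\R=e(X)$. By
Lemma~\ref{lem-closure}, each irreducible component $Y$ of $V$ contains a
real point at which $V$ is a complex manifold. Near that point, $V_\R$ is
the fixed set of an antiholomorphic involution of this manifold, and thus
a real analytic manifold of real dimension $\dim Y$. It follows that
$\dim Y\leq n$.
\end{proof}

\section{Chains and conductors}\label{sec-3}

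In this section, $V$, $f$ and $L$ are as in Theorem~\ref{th-criterion}.
We first show that the absence of long chains forces generic
injectivity.

\begin{lemma}\label{lem-injective}
Let $W\subseteq V$ be an analytic set of pure dimension $k\geq0$, all of
whose irreducible components are symmetric. There exists an analytic set
$D\subseteq W$ with $\dim D<k$ such that
\[
W\cap f^{-1}(f(x))=\{x\}\quad\text{for all $x$ in $W\setminus D$.}
\]
\end{lemma}

\begin{proof}
Consider the analytic set
\[
R=\{(x,x')\in W\times W\mid f(x)=f(x')\},
\]
and let $\pi_1,\pi_2\colon W\times W\to W$ be the projections. Their
restrictions to $R$ are proper, because $f|_W$ is proper. In particular,
$\dim R\leq k$. Let $R'$ be the union of those irreducible components of
$R$ that are not contained in the diagonal. If $\dim R'<k$, then
$D=\pi_1(R')$ has the required property.

Suppose that $\dim R'=k$, and let $R_1$ be the union of the
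$k$-dimensional components of $R'$. Interchanging the two factors
preserves $R_1$, so
\[
T=\pi_1(R_1)=\pi_2(R_1).
\]
Each component of $R_1$ is mapped by $\pi_1$ onto an irreducible analytic
subset of $W$ of dimension $k$. Hence $T$ is a nonempty union of
irreducible components of $W$, and by hypothesis $\sigma(T)=T$. Put
$R_2=(\sigma\times\sigma)(R_1)$. Then both projections map $R_2$ properly
onto $T$, and $f^*(x)=f^*(x')$ for all $(x,x')$ in $R_2$.

Define analytic sets $E_0\subseteq E_1\subseteq\cdots$ in $T$ by
\begin{align*}
E_0&=\{x\in T\mid (x,x)\in R_1\cup R_2\},\\
E_{j+1}&=E_j\cup\pi_1\bigl((R_1\cup R_2)\cap\pi_2^{-1}(E_j)\bigr).
\end{align*}
No component of $R_1\cup R_2$ lies in the diagonal, and hence
$\dim E_0<k$. Both projections are finite on $R_1\cup R_2$, so
$\dim E_j<k$ for every $j$. We can therefore choose $x_0$ in
$T\setminus E_L$. Since $\pi_1(R_1)=\pi_1(R_2)=T$, we can then choose
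successively $x_1,\ldots,x_L$ in $T$, with $(x_{j-1},x_j)$ in $R_1$ for
odd $j$ and in $R_2$ for even $j$. By induction on $j$, the point $x_j$
lies outside $E_{L-j}$. In particular it lies outside $E_0$, which
implies $x_{j-1}\neq x_j$. We have obtained a chain of length $L$,
contrary to the assumption.
\end{proof}

The following proposition provides a universal denominator.

\begin{proposition}\label{prop-conductor}
Let $A$ be a subset of $V_\R$ with $\dim A_\C=k\geq0$. There exists an
entire function $c$ on $\C^m$ such that:
\begin{conditions}
\item The set $B=\{x\in A\mid c(f(x))=0\}$ satisfies $\dim B_\C<k$.
\item For each entire function $h$ on $\C^N$, there is an entire function
$g$ on $\C^m$ with
\[
g\circ f=(c\circ f)\,h\quad\text{on $A$.}
\]
\end{conditions}
\end{proposition}

\begin{proof}
Put $Y=A_\C$ and $u=f|_Y$. As $Y\subseteq V$, the map $u$ is proper.
Hence the cokernel $\FC$ of the natural homomorphism
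\[
\alpha\colon\OC_{\C^m}\to u_*\OC_Y
\]
is a coherent sheaf. Its annihilator $\IC\subseteq\OC_{\C^m}$, the
conductor of $u$, is a coherent sheaf of ideals.

Write $Y=W\cup W'$, where $W$ is the union of the $k$-dimensional
irreducible components $W_1,W_2,\ldots$ of $Y$, and $W'$ is the union of
the remaining ones. Each $W_i$ is symmetric by Lemma~\ref{lem-closure}.
Let $D\subseteq W$ be as in Lemma~\ref{lem-injective}. The three sets
$D$, $u^{-1}(u(W'))$ and the singular locus of $Y$ are analytic of
dimension less than $k$. Moreover, since $u$ has finite fibers, its
differential is injective on a dense open subset of the regular locus of
$W$. We can thus choose a point $x_i$ in each $W_i$ such that $x_i$ is a
regular point of $Y$, the map $u$ is an immersion at $x_i$, and
$u^{-1}(u(x_i))=\{x_i\}$.

Let $y_i=u(x_i)$. The stalk of $u_*\OC_Y$ at $y_i$ is $\OC_{Y,x_i}$, and
$\alpha$ is surjective at $y_i$ because $u$ is an immersion at $x_i$. So
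$\FC_{y_i}=0$. By Cartan's Theorem~A, some global section of $\IC$ does
not vanish at $y_i$. The global sections of $\IC$ form a Fr\'echet space,
and those vanishing at $y_i$ form a closed hyperplane in it. There are at
most countably many indices $i$. Baire's theorem therefore gives a global
section $c$ of $\IC$ with $c(y_i)\neq0$ for all $i$.

The analytic set $\{x\in Y\mid c(f(x))=0\}$ contains $B$, and it contains
none of the sets $W_i$. Its dimension is thus less than $k$, which proves
(a).

Let $h$ be an entire function on $\C^N$. The restriction of
$(c\circ f)h$ to $Y$ is a global section of $u_*\OC_Y$. Its image in
$\FC$ is zero, since $c$ annihilates $\FC$. Hence it is a global section
of the image sheaf of $\alpha$. The kernel of $\alpha$ is coherent, so by
Cartan's Theorem~B this section lifts to an entire function $g$ on
$\C^m$. This proves (b).
\end{proof}

The only approximation result used in this section is the following one.

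\begin{theorem}[\cite{Carleman,Scheinberg}]\label{th-scheinberg}
The subspace $\R^N$ is a Carleman set in $\C^N$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{th-criterion}]
Suppose that $x$ and $x'$ are distinct points of $V_\R$ with
$f(x)=f(x')$. Since $f^*=\bar f$ on $\R^N$, we also have
$f^*(x)=f^*(x')$. Then $x,x',x,x',\ldots$ gives chains of every length,
which is excluded. Hence $f|_{V_\R}$ is injective. Being proper, it is a
homeomorphism onto a closed subset of $\C^m$. It remains to prove the
case $A=V_\R$ of the following statement.

\begin{assertion}
Let $A$ be a closed subset of $V_\R$, and let $\varphi\colon A\to\C$ and
$\varepsilon\colon A\to(0,\infty)$ be continuous. Then there is an entire
function $g$ on $\C^m$ with $|g\circ f-\varphi|<\varepsilon$ on $A$.
\end{assertion}

We argue by induction on $k=\dim A_\C$. If $k=-1$, then $A$ is empty. Let
$k\geq0$, and take $c$ and $B$ as in Proposition~\ref{prop-conductor}.
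The set $B$ is closed and $\dim B_\C<k$. So there is an entire function
$g_1$ on $\C^m$ such that the function $\psi=\varphi-g_1\circ f$ on $A$
satisfies $|\psi|<\varepsilon/2$ on $B$. The set
\[
U=\{x\in A\mid|\psi(x)|<\varepsilon(x)/2\}
\]
is an open neighborhood of $B$ in $A$. Choose a continuous function
$\chi\colon A\to[0,1]$ that vanishes in a neighborhood of $B$ and equals
$1$ on $A\setminus U$. Then
\begin{equation}\label{eq-cutoff}
|(1-\chi)\psi|<\varepsilon/2\quad\text{on $A$.}
\end{equation}

The quotient $\theta=\chi\psi/(c\circ f)$, extended by zero on $B$, is
continuous on $A$. By Theorem~\ref{th-scheinberg}, the closed subset $A$
of $\R^N$ is a Carleman set in $\C^N$. Hence there is an entire function
$h$ on $\C^N$ with
\[
|h-\theta|<\frac{\varepsilon}{2(1+|c\circ f|)}\quad\text{on $A$.}
\]
Proposition~\ref{prop-conductor} gives an entire function $g_2$ on $\C^m$
with $g_2\circ f=(c\circ f)h$ on $A$. Therefore
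\begin{equation}\label{eq-correction}
|g_2\circ f-\chi\psi|=|c\circ f|\,|h-\theta|<\varepsilon/2
\quad\text{on $A$.}
\end{equation}
By \eqref{eq-cutoff} and \eqref{eq-correction}, the function $g=g_1+g_2$
satisfies $|g\circ f-\varphi|=|g_2\circ f-\psi|<\varepsilon$ on $A$.
\end{proof}

\section{Holomorphic maps of rapid growth}\label{sec-4}

In this section, $V$ is a nonempty analytic set in $\C^N$ with
$\dim V\leq n$. From now on, $\norm{\cdot}$ denotes the maximum norm. A
continuous map is \emph{almost proper} if the connected components of the
preimage of each compact set are compact. We recall a theorem of Bishop
\cite{Bishop}; see also \cite[Chapter~VII, Section~C]{GunningRossi} and
\cite[Section~2.4]{Forstneric}.

\begin{theorem}[\cite{Bishop}]\label{th-bishop}
Every reduced Stein space of dimension at most $n$ admits an almost
proper holomorphic map into $\C^n$.
\end{theorem}

The classical construction of proper maps into $\C^{n+1}$ yields any
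prescribed rate of growth. For manifolds this is contained in the proof
of \cite[Theorem~5.3.9]{Hormander}. We follow that proof, in order to
cover singular $V$.

\begin{proposition}\label{prop-growth}
For any continuous function $\rho\colon V\to(0,\infty)$, there exists an
entire map $F\colon\C^N\to\C^{n+1}$ with $\norm{F}>\rho$ on $V$.
\end{proposition}

\begin{proof}
By Theorem~\ref{th-bishop}, there is an entire map
$g=(g_1,\ldots,g_n)\colon\C^N\to\C^n$ whose restriction to $V$ is almost
proper. For $r>0$, the set
\[
V(r)=\{z\in V\mid\norm{g(z)}\leq r\}
\]
is locally compact and has compact connected components. Hence each
compact subset of $V(r)$ is contained in a compact set $P$ that is open
in $V(r)$. On the boundary $\partial P$ of $P$ in $V$ we have
$\norm{g}=r$. Furthermore, $P$ is polynomially convex. Indeed, its
polynomial hull $\widehat P$ lies in $V(r)$, so $P$ is open and closed in
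$\widehat P$. By the Oka--Weil theorem, the function equal to $0$ on $P$
and to $1$ on $\widehat P\setminus P$ is a uniform limit of polynomials
on $\widehat P$. This forces $\widehat P=P$.

We can thus choose numbers $0=r_0<r_1<r_2<\cdots$ tending to infinity,
and nonempty compact polynomially convex sets
$P_1\subseteq P_2\subseteq\cdots$ in $V$, such that $\norm{g}=r_k$ on
$\partial P_k$ and each compact subset of $V$ lies in some $P_k$. Choose
also numbers $c_1<c_2<\cdots$ tending to infinity, with $\rho\leq c_k$ on
$P_{k+1}$.

There is an entire function $\lambda$ of one variable such that
$|\lambda(\zeta)|>c_k$ whenever $|\zeta|=r_k$ and $k\geq1$. For instance,
one can take
\[
\lambda(\zeta)=\sum_{k\geq1}(\zeta/s_k)^{m_k},\qquad r_{k-1}<s_k<r_k.
\]
Here the exponents are chosen successively, so that the modulus of the
$k$th term is less than $2^{-k}$ for $|\zeta|\leq r_{k-1}$, and for
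$|\zeta|=r_k$ exceeds the sum of the moduli of the preceding terms by
more than $c_k+1$. The map $u=(\lambda\circ g_1,\ldots,\lambda\circ g_n)$
then satisfies $\norm{u}>c_k$ on $\partial P_k$. Consequently,
\[
H_k=\{z\in P_k\mid\norm{u(z)}\leq c_k\},\qquad
G_k=\{z\in P_{k+1}\setminus P_k\mid\norm{u(z)}\leq c_k\}
\]
are disjoint compact sets. Their union $P_{k+1}\cap\{\norm{u}\leq c_k\}$
is polynomially convex and is contained in $H_{k+1}$.

Let $h_0$ be the constant $c_1+1$. Using the Oka--Weil theorem, choose
successively polynomials $h_1,h_2,\ldots$ with
\[
|h_k|<2^{-k}\ \text{ on $H_k$},\qquad
|h_0+\cdots+h_k|>c_k+1\ \text{ on $G_k$}.
\]
Each compact subset of $V$ lies in $H_k$ for large $k$. So $\sum_k h_k$
converges locally uniformly to a holomorphic function on $V$, which we
extend to an entire function $h$. We have $|h|>c_1$ on $H_1$, and
$|h|>c_k$ on $G_k$ for every $k$. Hence $F=(u,h)$ satisfies
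$\norm{F}>c_1$ on $P_1$ and $\norm{F}>c_k$ on $P_{k+1}\setminus P_k$. It
follows that $\norm{F}>\rho$ on $V$.
\end{proof}

\section{Generic maps}\label{sec-5}

In this section, $V$ is a symmetric analytic set in $\C^N$ with
$\dim V\leq n$, and $d$ is an integer with $d\geq n+1$. The role of the
number $n+1$ is easy to explain: each new point of a chain brings at most
$n$ parameters and has to satisfy $n+1$ equations.

\begin{proposition}\label{prop-generic}
Let $F\colon\C^N\to\C^{n+1}$ be an entire map. Let $S$ be the set of all
$p$ in $\PC_d$ such that there is a chain of length $n+1$ for $F+p$ in
$V$.
\begin{conditions}
\item The set $S$ has Lebesgue measure zero.
\item If $V$ is algebraic and $F=0$, then $S$ is contained in a proper
real algebraic subset of $\PC_d$.
\end{conditions}
\end{proposition}

\begin{proof}
We treat $p$ and $p^*$ as independent variables. For $(p_1,p_2)$ in
$\PC_d\times\PC_d$, put
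\[
f_1=F+p_1,\qquad f_2=F^*+p_2.
\]
Let $Q$ be the set of pairs $(p_1,p_2)$ for which there are points
$x_0,\ldots,x_{n+1}$ in $V$, with $x_{j-1}\neq x_j$ for all $j$, such
that $f_1(x_{j-1})=f_1(x_j)$ for odd $j$ and $f_2(x_{j-1})=f_2(x_j)$ for
even $j$. Thus $p$ belongs to $S$ if and only if $(p,p^*)$ belongs to
$Q$.

From such a sequence we extract a graph $\Gamma$, whose vertices are
distinct points of $V$ and whose edges carry the label $1$ or $2$. If all
the points $x_j$ are distinct, let $\Gamma$ be the path through them. If
not, choose $a<b$ with $x_a=x_b$ and $b-a$ minimal, and let $\Gamma$ be
the cycle through $x_a,\ldots,x_{b-1}$. Here $b-a\geq2$, and a cycle of
length~$2$ is a double edge. In both cases the edge from $x_{j-1}$ to
$x_j$ is labeled $1$ if $j$ is odd and $2$ if $j$ is even. Let $v$ be the
number of vertices of $\Gamma$, and $e$ the number of its edges. Either
$(v,e)=(n+2,n+1)$ or $2\leq v=e\leq n+1$. Hence
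\begin{equation}\label{eq-count}
v\leq n+2\quad\text{and}\quad vn<e(n+1).
\end{equation}
Both labels occur in the cycle. So in each case the edges with a given
label form a forest. Up to isomorphism, only finitely many labeled graphs
arise in this way.

Fix one of them, with vertices numbered $1,\ldots,v$. Let $V^{(v)}$ be
the open subset of $V^v$ consisting of all $v$-tuples $(y_1,\ldots,y_v)$
of distinct points. Let $I_\Gamma$ be the analytic subset of
$V^{(v)}\times\PC_d\times\PC_d$ defined by the equations
\[
f_l(y_i)=f_l(y_j)\quad
\text{for each edge with end points $i,j$ and label $l$.}
\]
For fixed $(y_1,\ldots,y_v)$, these are $e(n+1)$ affine equations in
$(p_1,p_2)$, and their linear parts are independent. Indeed, since
$d\geq v-1$, the values of $p_1$ and $p_2$ at $y_1,\ldots,y_v$ can be
prescribed arbitrarily, and on a forest the differences of the values
along the edges are then arbitrary as well. In view of \eqref{eq-count},
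\[
\dim I_\Gamma\leq vn+2\dim\PC_d-e(n+1)<2\dim\PC_d.
\]
The set $Q$ is contained in the union of the images of the sets
$I_\Gamma$ under the projection onto $\PC_d\times\PC_d$.

Each $I_\Gamma$ is a countable union of complex manifolds on which this
projection has constant rank. Hence $Q$ is covered by countably many
locally closed complex submanifolds of positive codimension. Now
\[
\Lambda=\{(p,p^*)\mid p\in\PC_d\}
\]
is a real form of the complex vector space $\PC_d\times\PC_d$. A nonzero
holomorphic function on a ball centered at a point of $\Lambda$ therefore
restricts to a nonzero real analytic function on the intersection of that
ball with $\Lambda$. It follows that each of the submanifolds above meets
$\Lambda$ in a set of measure zero in $\Lambda$. This proves (a).

Under the assumptions of (b), each $I_\Gamma$ is a quasi-affine algebraic
set. By the same dimension estimate, some nonzero complex polynomial
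$\Delta$ on $\PC_d\times\PC_d$ vanishes on $Q$. Then
$p\mapsto|\Delta(p,p^*)|^2$ is a nonzero real polynomial on $\PC_d$ that
vanishes on $S$.
\end{proof}

We can now prove the remaining results of Section~\ref{sec-1}.

\begin{proof}[Proof of Theorem~\ref{th-analytic}]
By Proposition~\ref{prop-complexification}, we may assume that $X=V_\R$,
where $V$ is a symmetric analytic set in $\C^N$ with $\dim V\leq n$. The
restrictions of polynomial maps are dense in $\CC(X,\C^{n+1})$. So it is
enough to approximate a given polynomial map $p_0$.

Choose $d\geq n+1$ with $p_0$ in $\PC_d$. By
Proposition~\ref{prop-growth}, there is an entire map
$F\colon\C^N\to\C^{n+1}$ such that
\[
\norm{F(z)}>(1+\norm{z})^{d+1}\quad\text{for all $z$ in $V$.}
\]
For every $\delta>0$ and every $p$ in $\PC_d$, the map $f=\delta F+p$ is
then proper on $V$. By Proposition~\ref{prop-generic}, for each fixed
$\delta$ and almost every $p$, there is no chain of length $n+1$ for $f$
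in $V$. For these $p$, Theorem~\ref{th-criterion} shows that $f|_X$ is a
Carleman embedding. Taking $\delta$ small and $p$ close to $p_0$, we make
$f$ as close to $p_0$ as we wish on a given compact subset of $\C^N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-manifold}]
The manifold $M$ is diffeomorphic to a closed real analytic submanifold
of a Euclidean space \cite{Whitney,Grauert}, and such a submanifold is
C-analytic \cite{Cartan}. By Proposition~\ref{prop-complexification}, we
may assume that $M$ is a closed real analytic submanifold of $\R^N$ equal
to $V_\R$, with $V$ as above. The restrictions of polynomial maps are
dense in $\CC^\infty(M,\C^{n+1})$ for the weak topology. In view of the
preceding proof, it suffices to check that for each fixed $\delta$ and
almost every $p$ in $\PC_d$, the map $\delta F+p$ is an immersion on $M$.

For a unit tangent vector $\xi$ to $M$ at a point $x$, the condition
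$d(\delta F+p)_x(\xi)=0$ defines an affine subspace of $\PC_d$ of real
codimension $2n+2$. The pairs $(x,\xi)$ form a manifold of dimension
$2n-1$. The triples $(x,\xi,p)$ satisfying this condition therefore form
a manifold of dimension $\dim_\R\PC_d-3$. Its image in $\PC_d$ has
measure zero, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-algebraic}]
Let $V$ be the Zariski closure of $X$ in $\C^N$. It is symmetric, and its
complex dimension is $n$, cf. \cite[Section~2.8]{BCR}. The closure of $V$
in $\PB^N(\C)$ meets the hyperplane at infinity in an algebraic set
$V_\infty$ of dimension $n-1$.

Let $\Sigma_1$ be the set of all $p$ in $\PC_d$ whose homogeneous part of
degree $d$ vanishes at some point of $V_\infty$. It is an algebraic
subset of $\PC_d$, since $V_\infty$ is projective. Vanishing at a given
point imposes $n+1$ independent linear conditions, and hence
$\Sigma_1\neq\PC_d$. If $p$ is not in $\Sigma_1$, then by compactness of
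$V_\infty$, the quotient $\norm{p(z)}/\norm{z}^d$ is bounded below by a
positive constant for all large $z$ in $V$. In particular, $p|_V$ is
proper.

By Proposition~\ref{prop-generic}, there is a proper real algebraic
subset $\Sigma_2$ of $\PC_d$ such that no $p$ outside $\Sigma_2$ has a
chain of length $n+1$ in $V$. Put $\Sigma=\Sigma_1\cup\Sigma_2$. For $p$
outside $\Sigma$, Theorem~\ref{th-criterion} shows that $p|_{V_\R}$ is a
Carleman embedding. So is $p|_X$, because $X$ is closed in $V_\R$.
\end{proof}

\end{document}
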